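\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tH}{\widetilde{\mathsf{H}}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Statistical Accuracy of Variational Integrators \\ beyond the Lyapunov Time}
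\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a chaotic Hamiltonian system, an integrator with step size $h$ loses track of individual trajectories after a time of order $\log(1/h)$. It is widely believed that their statistics remain correct for much longer. We prove this for almost every analytic Hamiltonian, with no assumption of hyperbolicity, ergodicity or integrability. For a variational integrator of order $p$, the mean square error in the ensemble average of any Lipschitz observable of the trajectory up to time $T$ is $\cO(h^{p-\kappa} T^{p+4})$ for every $\kappa>0$. The exponents do not depend on the number of degrees of freedom.
\end{abstract}

\section{Introduction}

A variational integrator follows the solutions of a modified equation that is again Lagrangian \cite{vermeeren} and Hamiltonian \cite{benettin,hairerlubich,reich}. This accounts for its good energy behavior, but not for the way it is used in practice. The global error of a method of order $p$ is bounded by $C h^p e^{LT}$, and in a chaotic system the exponential growth is real. Simulations in molecular dynamics run far beyond $T \sim \log(1/h)$. They are trusted because statistical quantities, such as time correlation functions, appear to come out right. To justify this is a well-known open problem \cite{tupper06,skeel}. Tupper \cite{tupper06} turned it into a conjecture and pointed out a basic obstacle: there is no theory of how the statistics of a general Hamiltonian system respond to a perturbation. Thus even the modified equation cannot be compared with the original one.

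We carry out this comparison for almost every analytic Hamiltonian. Let $H_0$ be analytic near a compact energy shell, and let $H$ be obtained from it by an arbitrarily small random analytic perturbation, whose law does not depend on $h$ or $T$. Let $F$ be a bounded Lipschitz function of a trajectory of duration $T$. Write $\av{F}^H$ and $\av{F}^H_h$ for its averages over the initial data, computed from the exact and the numerical trajectories of the same Hamiltonian $H$. Theorem \ref{thm-main} states that for every $\kappa > 0$
\[ \E \, \big| \av{F}^H_h - \av{F}^H \big|^2 \leq C h^{p-\kappa} \, T^{p+4} . \]
The statistics are therefore correct up to time $h^{-a}$ for every $a < p/(p+4)$. We deduce almost sure bounds for all smooth correlation functions simultaneously, and a bound for ergodic averages that holds over exponentially long times.

To our knowledge, all earlier estimates of general statistics beyond the logarithmic time scale require special dynamics. They concern nearly integrable systems \cite[Chapter X]{hlw} or linear heat bath models \cite{cano}. For ergodic averages, Reich \cite{reich} obtained rapid convergence by shadowing, assuming uniform hyperbolicity. Tupper \cite{tupper05} replaced this assumption by a weak form of ergodicity, at the price of extremely small step sizes. The relation between statistical accuracy and shadowing is studied in \cite{tupper08}.

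Our proof rests on the fact that different energy levels do not interact. Given two energies, we construct a Hamiltonian that has the orbits of the modified Hamiltonian at the first and the orbits of $H$ at the second. Its law cannot be distinguished from that of $H$ by looking at two trajectories. Hence the errors made on different levels are nearly uncorrelated, and they cancel in the ensemble average. Estimates of this two-point kind are familiar from velocity averaging \cite{golse} and from the transversality method \cite{peres}. That an average over inhomogeneous subsystems can regularize the response to perturbations was observed in another setting by Wormell and Gottwald \cite{wormell}.

Section \ref{sec-setting} describes the integrators and the meaning of ``almost every.'' In Section \ref{sec-mod} we construct the modified Hamiltonian in a form that shows how it depends on $H$. The comparison of statistics occupies Section \ref{sec-stat}, and Section \ref{sec-ex} contains examples and applications.

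\section{Variational integrators}\label{sec-setting}

Consider a Hamiltonian system $\dot z = f(z) = J \nabla H(z)$ on an open subset of $\R^{2N}$, with flow $\varphi^H_t$. Throughout, $\Phi^H_h$ is a fixed partitioned Runge-Kutta method of order $p \geq 1$,
\begin{equation}\label{prk}
Z_i = z + h \sum_j A_{ij} f(Z_j), \qquad \Phi^H_h(z) = z + h \sum_i b_i f(Z_i),
\end{equation}
where $A_{ij} = \operatorname{diag}(a_{ij} I_N, \hat a_{ij} I_N)$ and $b_i \hat a_{ij} + b_j a_{ji} = b_i b_j$. These methods are symplectic. They are the Hamiltonian form of the variational integrators obtained by applying a Runge-Kutta quadrature to the action, see \cite{marsden} and \cite[Sections VI.4 and VI.6]{hlw}.

\begin{example}
The discrete Lagrangians $\mathcal{L}\big(x_j, \frac{x_{j+1}-x_j}{h}\big)$ and $\mathcal{L}\big(\frac{x_j+x_{j+1}}{2}, \frac{x_{j+1}-x_j}{h}\big)$ give the symplectic Euler method and the implicit midpoint rule. The class also contains the St\"ormer-Verlet method for general Hamiltonians, the Gauss methods, and all their compositions.
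\end{example}

\subsection{Random analytic Hamiltonians}

Let $H_0$ be real analytic and let $\Sigma$ be a compact connected component of $\{E_- \leq H_0 \leq E_+\}$. Initial data will lie in a compact set $\Sigma_0 \subset \Sigma$ on which $E_- < H_0 < E_+$ and $\nabla H_0 \neq 0$. Choose a small $r>0$ and finitely many points $c_i \in \Sigma$ such that the open real cubes with centers $c_i$ and half-width $r/4$ cover $\Sigma$. Denote the union of these cubes by $Z$, and the union of the closed complex polydiscs with centers $c_i$ and radius $r$ by $\cK$.

Let $\cP_n$ be the space of polynomials of degree at most $n$, with the Hilbert norm
\[ \|P\|^2 = \sum_i \sum_\alpha \bigg| \frac{r^{|\alpha|}}{\alpha!} \, \partial^\alpha P(c_i) \bigg|^2 . \]
This is the sum of the squared $L^2$ norms of $P$ on the distinguished boundaries of the polydiscs. Since $\dim \cP_n \leq (n+1)^{2N}$, we have for $P \in \cP_n$ and any polynomial $Q$
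\begin{equation}\label{poly}
\max_\cK |P| \leq (n+1)^N \|P\|, \qquad \|PQ\| \leq \max_\cK |P| \, \|Q\|, \qquad \|\partial_j P\| \leq \frac{n}{r} \|P\| .
\end{equation}

By the Bernstein-Walsh-Siciak theorem \cite{siciak}, a function that is holomorphic near a polynomially convex compact set is approximated on that set by polynomials of degree $n$ with an error that decays geometrically in $n$. A compact subset of $\R^{2N}$ has arbitrarily small polynomially convex neighborhoods in $\C^{2N}$. So if $r$ is small, there are real polynomials $R_n \in \cP_n$ and a number $\theta_0 < 1$ such that
\begin{equation}\label{H0}
H_0 = \sum_{n \geq 0} R_n \quad \text{on } \cK, \qquad \|R_n\| \leq C \theta_0^n .
\end{equation}

\begin{definition}\label{def-random}
Fix $\theta \in (\theta_0,1)$ and $\varepsilon > 0$. Under the probability measure $\bP_0$, let $G_0, G_1, \ldots$ be independent, with $G_n$ a standard Gaussian vector in the Euclidean space of real polynomials in $\cP_n$. Let $\bP$ be the measure $\bP_0$ conditioned on the event
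\begin{equation}\label{small}
\sum_{n \geq 0} e^{-\sqrt n} \|G_n\|^2 \leq \varepsilon^2 .
\end{equation}
The \emph{random Hamiltonian} is
\[ H = H_0 + \sum_{n \geq 0} \theta^n e^{-\sqrt n} \, G_n . \]
The symbols $\E$ and $\E_0$ denote expectations with respect to $\bP$ and $\bP_0$, and ``almost every'' refers to $\bP$.
\end{definition}

The series in \eqref{small} has finite expectation, so the event has positive probability. On this event $H$ is analytic and $|H - H_0| \leq C \varepsilon$ on $\cK$. Any finite set of Taylor coefficients of $H$ has a joint density. Since $H_0$ is arbitrary and $\varepsilon$ can be arbitrarily small, this is a notion of typicality in the spirit of prevalence \cite{hunt}.

We call a real Hamiltonian \emph{tame} if it is holomorphic in the interior of $\cK$ and differs there from $H_0$ by at most $\varepsilon_1$. Here $\varepsilon_1$ is a small constant depending only on $H_0$, $\Sigma_0$ and $\cK$. We take $\varepsilon$ much smaller than $\varepsilon_1$, so that the random Hamiltonian is tame. By Cauchy's estimates, the vector fields of tame Hamiltonians have a common bound and a common Lipschitz constant $L$ on the complex $r/2$-neighborhood of $Z$. Their exact trajectories starting near $\Sigma_0$ stay in $\Sigma$.

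We will use the classical theorem on energy conservation \cite{benettin,hairerlubich,reich}, \cite[Section IX.8]{hlw}, applied to the method and to its adjoint. If $H$ is tame, $h \leq h_0$ and $z_0 \in \Sigma_0$, then the points $z_n = (\Phi^H_h)^n(z_0)$ lie in $\Sigma$ and satisfy
\begin{equation}\label{energy}
|H(z_n) - H(z_0)| \leq C h^p \qquad \text{for } |nh| \leq e^{c/h} .
\end{equation}

\subsection{Ensemble averages}

Fix a bounded Lipschitz function $\rho(z,E)$ that vanishes for $z \notin \Sigma_0$. The initial data are weighted by $\rho(z,H(z))$. This allows for non-equilibrium ensembles as well as for a canonical ensemble with a cutoff.

\begin{definition}
An \emph{observable of duration $T$} is a function $F(z_0,\ldots,z_n)$, where $nh \leq T$, such that $|F| \leq 1$ and
\[ |F(z_0,\ldots,z_n) - F(z_0',\ldots,z_n')| \leq \max_j |z_j - z_j'| . \]
Its \emph{exact} and \emph{numerical averages} are
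\begin{align*}
\av{F}^H &= \int F\big(z, \varphi^H_h(z), \ldots, \varphi^H_{nh}(z)\big) \, \rho(z,H(z)) \dd z, \\
\av{F}^H_h &= \int F\big(z, \Phi^H_h(z), \ldots, (\Phi^H_h)^n(z)\big) \, \rho(z,H(z)) \dd z .
\end{align*}
\end{definition}

From now on $C$ and $c$ denote positive constants that may depend on the data fixed in this section. They never depend on $h$, $T \geq 1$, $F$, or on the parameters $K$, $\mu$, $E_1$, $E_2$ introduced below.

\section{Modified Hamiltonians}\label{sec-mod}

We need to regard the modified Hamiltonian as a transformation of the random coefficients of $H$. To this end we replace $\theta$ by a variable $\lambda$ and truncate in powers of $\lambda$ rather than in powers of $h$.

\subsection{Graded polynomials}

For an integer $K \geq 1$, let $\cA$ be the space of expressions
\[ g = \sum_{n=0}^K \lambda^n g_n, \qquad g_n \in \cP_n , \]
with complex coefficients, multiplied modulo $\lambda^{K+1}$. We call $g_n$ the component of \emph{grade} $n$. The polynomial in $z$ obtained by giving $\lambda$ a numerical value is denoted by $g^\lambda$, and we write $[g] = g^\theta$. A map between such spaces is \emph{strictly triangular} if the component of grade $n$ of its value depends only on the components of grade less than $n$ of its argument.

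For $0 \leq \mu \leq \infty$ we set
\[ \|g\|_\mu^2 = \sum_{n=0}^K w_\mu(n)^2 \|g_n\|^2, \qquad w_\mu(n) = \exp \max \Big( \tfrac12 \sqrt n, \ \sqrt n - \mu \Big), \]
and we write $\|\cdot\|_*$ for the case $\mu = \infty$. Then
\begin{equation}\label{norms}
\|g\|_* \leq \|g\|_\mu \leq \|g\|_0 \leq e^\mu \|g\|_\mu .
\end{equation}

\begin{lemma}\label{lemma-algebra}
For all $g, g' \in \cA$ the following estimates hold.
\begin{enumerate}[$(a)$]
\item $\|gg'\|_\mu \leq C \|g\|_\mu \|g'\|_\mu$ and $\|\nabla g\|_\mu \leq CK \|g\|_\mu$.
\item On $\cK$ we have $|g^\lambda| \leq C \|g\|_*$ for $|\lambda| \leq 1$, and $\big| [gg'] - [g][g'] \big| \leq C \theta^K \|g\|_* \|g'\|_*$.
\item If $g_n(c_1) = 0$ for all $n$, then $\|g\|_\mu \leq C \|\nabla g\|_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For $j \leq n/2$ we have
\[ \log w_\mu(n) - \log w_\mu(n-j) \leq \sqrt n - \sqrt{n-j} \leq (\sqrt 2 - 1) \sqrt j . \]
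Since $\sqrt2 - 1 < \frac12$, this gives $w_\mu(n) \leq e^{-c\sqrt j} w_\mu(j) w_\mu(n-j)$. By \eqref{poly},
\[ w_\mu(n) \|g_j g'_{n-j}\| \leq \Big( (j+1)^N e^{-c \sqrt j} w_\mu(j) \|g_j\| \Big) \Big( w_\mu(n-j) \|g'_{n-j}\| \Big) . \]
The first factor is a sequence whose $\ell^1$ norm is at most $C\|g\|_\mu$. Young's inequality bounds the contribution of these terms, and the terms with $j > n/2$ are treated symmetrically. The bound for $\nabla g$ is contained in \eqref{poly}.

$(b)$ By \eqref{poly} we have $\sum_n \max_\cK |g_n| \leq C \|g\|_*$. Moreover, $[g][g'] - [gg']$ is the sum of the terms $\theta^{j+k} g_j g_k'$ with $j + k > K$.

$(c)$ Let $P$ be a polynomial with $P(c_1) = 0$. The terms with $\alpha \neq 0$ in $\|P\|^2$ add up to at most $r^2 \|\nabla P\|^2$. Each value $P(c_i)$ is the integral of $\nabla P$ along a fixed path in the connected set $Z$, and $|\nabla P| \leq C \|\nabla P\|$ on $Z$ by the Cauchy-Schwarz inequality. Hence $\|P\| \leq C \|\nabla P\|$, with a constant independent of the degree.
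\end{proof}

\subsection{The modified Hamiltonian as a triangular map}

The next proposition is a version of the usual backward error analysis. Taking the logarithm of a composition operator is a standard device, and the use of the Schwarz lemma in an auxiliary parameter is modeled on \cite{gelfreich}.

\begin{proposition}\label{prop-mod}
For each $h$ there is a strictly triangular polynomial map $W: \cA \to \cA$, whose component of grade $0$ vanishes, which maps real elements to real elements and has the following properties.
\begin{enumerate}[$(a)$]
\item If $\|\nabla \sH\|_\mu \leq M$ and $hKM \leq c$, then $\|W(\sH)\|_\mu \leq CM (hKM)^p$.
\item Let $\sH$ be real and $\|\sH\|_* + \|W(\sH)\|_* \leq M$. Then for $h \leq h_0(M)$ and $z \in Z$,
\[ \big| \Phi_h^{[\sH]}(z) - \varphi_h^{[\sH + W(\sH)]}(z) \big| \leq C(M) \, h \, \theta^K . \]
\end{enumerate}
\end{proposition}

\begin{proof}
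Let $\cA' \subset \cA$ be the ideal of elements with $g_0 = 0$ and $\deg g_n \leq n-1$. It contains the components of $f = J \nabla \sH$. For a vector $u$ with components in $\cA'$, consider the substitution operator
\[ S_u g = g(z+u) = \sum_\alpha \frac{u^\alpha}{\alpha!} \partial^\alpha g \]
on the ring $\C[z,\lambda]/(\lambda^{K+1})$. It preserves $\cA$ and $\cA'$, and $S_u - I$ raises the grade. By Lemma \ref{lemma-algebra}$(a)$,
\begin{equation}\label{subst}
\|(S_u - I) g\|_\mu \leq CK \|u\|_\mu \|g\|_\mu \qquad \text{for } g \in \cA \text{ and } K\|u\|_\mu \leq 1 .
\end{equation}
Modulo $\lambda^{K+1}$, the method \eqref{prk} applied to $\sH^\lambda$ reads
\[ U_i = h \sum_j A_{ij} S_{U_j} f, \qquad u = h \sum_i b_i S_{U_i} f . \]
Each fixed point iteration, starting from $U_i = 0$, determines one more grade of the $U_i$. So there is a unique solution, which is polynomial in $h$ and $\sH$, and $z + u$ is the Taylor polynomial in $\lambda$ of $\Phi_h^{\sH^\lambda}(z)$.

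The method is symplectic, so $S_u$ preserves Poisson brackets as well as products. The operator $\log S_u$ is given by a finite series, and $\exp(s \log S_u)$ is polynomial in $s$. It preserves products and brackets for integer $s$, hence for all $s$. Therefore $\log S_u$ is a derivation of both structures. This means that $\log S_u = X \cdot \nabla$, where every component $X_n$ of
\begin{equation}\label{log}
X = (\log S_u) z = \sum_{k \geq 1} \frac{(-1)^{k-1}}{k} (S_u - I)^{k-1} u
\end{equation}
is a polynomial Hamiltonian vector field. It has degree at most $n-1$, so we can define $W \in \cA$ by
\[ h J \nabla W = X - hf, \qquad W_n(c_1) = 0 . \]
Since $\sum_i b_i = 1$, the difference $u_n - h f_n$ depends only on $f_1, \ldots, f_{n-1}$. The same holds for the terms with $k \geq 2$ in \eqref{log}. Thus $W$ is strictly triangular and $W_0 = 0$.

$(a)$ Let $h$ be complex with $|h| K M \leq c$. By \eqref{subst} the iterates for the $U_i$ stay in a ball of radius $C|h|M$, and then \eqref{log} gives $\|X - hf\|_\mu \leq C|h|M$. The method has order $p$, so $S_u = \exp(h f \cdot \nabla) + \cO(h^{p+1})$ and $X - hf$ is divisible by $h^{p+1}$. The Schwarz lemma in $h$ yields $\|X - hf\|_\mu \leq C |h| M (|h|KM)^p$. Now apply Lemma \ref{lemma-algebra}$(c)$.

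$(b)$ By Lemma \ref{lemma-algebra}$(b)$, the Hamiltonians $\sH^\lambda$ and $(\sH+W)^\lambda$ are bounded on $\cK$, uniformly in $|\lambda| \leq 1$ and in $K$. Hence for small $h$ the points $\Phi_h^{\sH^\lambda}(z)$ and $\varphi_h^{(\sH+W)^\lambda}(z)$ are holomorphic functions on the unit disc that stay within $C(M)h$ of $z$. Their Taylor polynomials of degree $K$ are $S_u z$ and $\exp(X \cdot \nabla) z$, which coincide. Apply the Schwarz lemma to their difference at $\lambda = \theta$.
\end{proof}

We abbreviate $W = W(\sH)$ and call $\tH = \sH + W$ the \emph{modified Hamiltonian}.

\section{Statistics of the modified equation}\label{sec-stat}

We first split an ensemble average into contributions of single energy levels. Then we show that two such contributions cannot detect whether one of them, or both, were computed from $\tH$ instead of $\sH$.

\subsection{The contribution of one energy level}

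Using a partition of unity on $\Sigma_0$, we may assume that $\rho$ is supported in a compact subset of the interior of a small box $B = I \times B'$, with coordinates $z = (s,w)$, on which $E_- < H_0 < E_+$ and $|\partial_s H_0| \geq c$. If $\varepsilon_1$ is small, then every tame $H$ has $|\partial_s H| \geq c/2$ on $B$. Furthermore, if $(s,w)$ lies in the support of $\rho$, then every other tame Hamiltonian takes the value $H(s,w)$ somewhere on $I \times \{w\}$.

For tame $H$ and $(w,E) \in B' \times [E_-,E_+]$, we set
\[ \Psi^H(w,E) = \frac{\rho(z,E)}{|\partial_s H(z)|} \, F\big(z, \varphi^H_h(z), \ldots, \varphi^H_{nh}(z)\big), \]
where $z \in I \times \{w\}$ is the solution of $H(z) = E$. If there is no solution, we set $\Psi^H(w,E) = 0$. These functions are bounded by a constant $C_0$, and a change of variables gives
\begin{equation}\label{coarea}
\av{F}^H = \int_{B' \times [E_-,E_+]} \Psi^H(w,E) \dd w \dd E .
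\end{equation}

Multiplying $H - E$ by a function only reparametrizes the orbits of energy $E$. Such a perturbation is not amplified exponentially.

\begin{lemma}\label{lemma-level}
Let $H$ and $H'$ be tame and suppose that $H' - E = q \, (H-E) + e$ on $Z$, where $q$ and $e$ are smooth real functions with $|q-1| \leq \eta \leq \frac12$ and $|e| + |\nabla e| \leq \eta'$. Then
\[ \big| \Psi^H(w,E) - \Psi^{H'}(w,E) \big| \leq C \big( T\eta + e^{LT} \eta' \big) . \]
\end{lemma}

\begin{proof}
On the level set $\{H = E\}$ we have $H' = E + e$ and $\nabla H' = q \nabla H + \nabla e$. If one of the two values of $\Psi$ is nonzero, then both equations $H(z) = E$ and $H'(z') = E$ have a solution in $I \times \{w\}$, and $|z - z'| \leq C\eta'$. The factors in front of $F$ therefore differ by at most $C(\eta + \eta')$.

Let $\gamma(t) = \varphi^H_t(z)$ and define $\sigma$ by $\dot\sigma = q(\gamma(\sigma))$ and $\sigma(0) = 0$. The curve $\gamma \circ \sigma$ solves Hamilton's equations for $H'$ with a defect of at most $\eta'$. By Gronwall's inequality it stays within $C e^{LT} \eta'$ of $\varphi^{H'}_t(z')$ for $t \leq T$. Finally, $|\sigma(t) - t| \leq T\eta$, so $|\gamma(\sigma(t)) - \gamma(t)| \leq CT\eta$.
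\end{proof}

\subsection{Matching two energy levels}

Fix two distinct energies $E_1, E_2 \in [E_-,E_+]$ and let $\Delta = |E_1 - E_2|$. Since $W$ is nilpotent in $\cA$, we can define
\[ q = \Big( 1 - \frac{W}{E_1 - E_2} \Big)^{-1}, \qquad Y_{12}(\sH) = (q-1)(\sH - E_2) . \]
The Hamiltonian $\sH + Y_{12}$ has the orbits of $\tH$ at energy $E_1$ and those of $\sH$ at energy $E_2$, in the following sense.

\begin{lemma}\label{lemma-match}
The map $Y_{12}$ is polynomial and strictly triangular, and
\begin{equation}\label{match}
\sH + Y_{12} - E_1 = q \, (\tH - E_1), \qquad \sH + Y_{12} - E_2 = q \, (\sH - E_2) .
\end{equation}
If $\|W\|_\mu \leq c \Delta$, then
\[ \|q - 1\|_\mu \leq 2 \|W\|_\mu / \Delta, \qquad \|Y_{12}\|_\mu \leq C (1 + \|\sH\|_\mu) \|W\|_\mu / \Delta . \]
\end{lemma}

\begin{proof}
The second identity is the definition of $Y_{12}$. The first follows from it by subtracting $E_1 - E_2 = q(E_1 - E_2 - W)$. The element $q - 1 = \sum_{k \geq 1} (W/(E_1-E_2))^k$ is a strictly triangular function of $\sH$ and has no component of grade $0$. Hence $Y_{12}$ is strictly triangular. The estimates follow from this series and Lemma \ref{lemma-algebra}$(a)$.
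\end{proof}

\subsection{Functions of few measurements}

The dimension of $\cA$ is of order $K^{2N+1}$. A single trajectory depends on far fewer numbers, and this is why our exponents do not depend on $N$.

\begin{definition}
A function of a vector $\zeta$ in a Euclidean space \emph{uses $Q$ measurements} if it is a measurable function of the numbers $t_k = \av{e_k,\zeta}$, $k = 1, \ldots, Q$, where each vector $e_k$ is a measurable function of $t_1, \ldots, t_{k-1}$.
\end{definition}

\begin{lemma}\label{lemma-algorithm}
Let $T \leq K$ and fix $(w,E)$. There is a function $\widehat\Psi$ on the real elements of $\cA$, bounded by $C_0$ and using at most $CK^3$ measurements, such that
\[ \big| \widehat\Psi(\sH) - \Psi^{[\sH]}(w,E) \big| \leq C \theta^K e^{LT} \qquad \text{whenever } [\sH] \text{ is tame.} \]
\end{lemma}

\begin{proof}
We may assume that $\theta^K e^{LT}$ is small. Evaluating $[\sH]$ or $f = J\nabla[\sH]$ at a real or complex point takes a bounded number of measurements. We describe an algorithm based on such evaluations and analyze it for tame $[\sH]$. It is run on every $\sH$, with the output truncated to $[-C_0,C_0]$ and set to zero when undefined.

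First we test whether $[\sH] - E$ has a zero on $I \times \{w\}$. If so, we locate it to precision $\theta^K$ by $CK$ steps of bisection.

Next we compute the trajectory. Let $\tau > 0$ be a small constant and $k = \lceil K \log_2(1/\theta) \rceil$. For a continuous vector-valued function $g$ on the disc $|t| \leq \tau$, let $\sum_{j<k} g_j (t/\tau)^j$ be its interpolating polynomial at the points $\tau e^{2\pi i l/k}$, and let $\mathcal{I} g$ be the primitive of this polynomial that vanishes at $0$. By the discrete Parseval identity, $\sum_j |g_j|^2 \leq \max |g|^2$, so
\[ \max |\mathcal{I} g| \leq \tau \sum_j \frac{|g_j|}{j+1} \leq 2 \tau \max |g| . \]
Hence for $z \in Z$ the map $y \mapsto z + \mathcal{I}(f \circ y)$ is a contraction, with factor $\frac12$, on curves with values in the complex ball of radius $r/2$ around $z$. The exact solution starting at $z$ is holomorphic for $|t| \leq 2\tau$. On $|t| \leq \tau$ its derivative is therefore within $C2^{-k}$ of a polynomial of degree less than $k$, so the solution is a fixed point up to an error $C2^{-k}$. It follows that $k$ iterations approximate it to within $C2^{-k} \leq C\theta^K$, using $k^2$ evaluations of $f$.

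We repeat this on $\lceil T/\tau \rceil$ consecutive time intervals, taking real parts. The local errors add up to at most $C\theta^K e^{LT}$, and the number of evaluations is at most $CTK^2 \leq CK^3$. We insert the result into the formula for $\Psi$.
\end{proof}

Both parts of the next lemma use well-known arguments. Part $(a)$ is a finite-dimensional form of Girsanov's change of variables. The reasoning in part $(b)$ is common in lower bounds for adaptive algorithms, see for example \cite{price}.

\begin{lemma}\label{lemma-gauss}
Let $\zeta$ be a standard Gaussian vector in a Euclidean space with an orthogonal grading, and let $G$ be a measurable function with $|G| \leq 1$. The following hold with constants independent of the dimension.
\begin{enumerate}[$(a)$]
\item If $S$ is a strictly triangular polynomial map with $|S| \leq \eta \leq 1$ on the ball of radius $R \geq 1$, then
\[ \big| \E_0 G(\zeta + S(\zeta)) - \E_0 G(\zeta) \big| \leq C \big( \eta R + \bP_0(|\zeta| > R) \big) . \]
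\item If $G$ uses $Q \geq 1$ measurements, and the vector $m$ and the linear map $P$ have norm at most $\eta \leq \frac14$, then
\[ \big| \E_0 G(m + \zeta + P\zeta) - \E_0 G(\zeta) \big| \leq C \eta Q . \]
\end{enumerate}
\end{lemma}

\begin{proof}
For two probability densities we have
\begin{equation}\label{tv}
\int |\phi - \phi'| = 2 \int (\phi - \phi')_+ \leq 2 \int \phi \, \min\Big( 1, \big(\log (\phi/\phi')\big)_+ \Big) .
\end{equation}

$(a)$ The map $I + S$ is a bijection that preserves Lebesgue measure. If $\phi$ is the Gaussian density, the difference to be estimated is thus at most $\int |\phi - \phi \circ (I+S)|$. On the ball of radius $R$, the logarithm of the ratio of these two densities is at most $\eta R + \eta^2/2$. Apply \eqref{tv}.

$(b)$ By Gram-Schmidt orthogonalization we may assume that the vectors $e_k$ are orthonormal, replacing redundant measurements by new ones and decreasing $Q$ to the dimension if necessary. The results $t = (t_1,\ldots,t_Q)$ of measuring $\zeta$ then have the standard Gaussian density $\phi$.

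Now measure the vector $m + \zeta + P\zeta$, whose covariance is $\Gamma = (I+P)(I+P)^T$. Given $t_1, \ldots, t_{k-1}$, the vectors $e_1,\ldots,e_k$ are fixed, so the conditional density of $t_k$ is the same as for nonadaptive measurements with these vectors. Multiplying the conditional densities, we see that the density $\phi'(t)$ of the results is the value at $t$ of the Gaussian density with mean $m_t = (\av{e_j,m})_j$ and covariance $\Gamma_t = (\av{e_j,\Gamma e_k})_{j,k}$. Here the $e_j$ are the vectors determined by $t$. We have $|m_t| \leq \eta$ and $\|\Gamma_t - I\| \leq \frac94 \eta < 1$, whence
\[ |\log (\phi(t)/\phi'(t))| \leq C \eta \, (Q + |t|^2) . \]
Apply \eqref{tv} again.
\end{proof}

\subsection{Approximate invariance of the law of the Hamiltonian}

Fix $\kappa \in (0,1)$, let $1 \leq T \leq 1/h$, and choose
\begin{equation}\label{param}
K = \big\lceil h^{-\kappa/(p+5)} T \big\rceil, \qquad \mu = (3N+5) \log K, \qquad \Lambda = \mu^{2N+4}, \qquad \delta = \Lambda^{p+2} h^p K^{p+4} .
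\end{equation}
In this subsection $h$ is small, depending on $\kappa$. Then $K$ and $K/T$ are large and
\begin{equation}\label{negligible}
\theta^K e^{LT} \leq h^p \leq \delta .
\end{equation}
We represent the random Hamiltonian in $\cA$ by
\[ \sH = \sH_0 + \sv, \qquad \sH_0 = \sum_{n \leq K} \lambda^n \theta^{-n} R_n, \qquad \sv = \sum_{n \leq K} \lambda^n e^{-\sqrt n} G_n . \]
By \eqref{H0} we have $\|\sH_0\|_0 + \|\nabla \sH_0\|_0 \leq C$. Under $\bP_0$, the element $\sv$ is a standard Gaussian vector for the norm $\|\cdot\|_0$.

Write $\sv = \xi + \zeta$, where the \emph{low part} $\xi$ consists of the grades $n \leq 4\mu^2$ and the \emph{high part} $\zeta$ of the remaining ones. On the high grades $w_\mu(n) = e^{\sqrt n - \mu}$, so $\|\zeta\|_\mu = e^{-\mu} \|\zeta\|_0$. Let $\cG$ be the event
\[ \|\xi\|_0 \leq \mu^{2N+2}, \qquad \|\zeta\|_0 \leq K^{N+1} . \]
A standard Gaussian vector in dimension $d$ has norm greater than $R \geq 2\sqrt d$ with probability at most $e^{-R^2/8}$. The dimensions here are at most $(4\mu^2+1)^{2N+1}$ and $(K+1)^{2N+1}$. Hence
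\begin{equation}\label{good}
\bP_0(\cG^c) \leq 2 e^{-\mu^2} \leq \delta, \qquad \text{and} \qquad \|\zeta\|_\mu \leq K^{-2N-4} \quad \text{on } \cG .
\end{equation}

\begin{proposition}\label{prop-inv}
Suppose that $\delta \leq 1$. Then $\|W\|_* \leq C \delta K^{-4}$ on $\cG$. Suppose in addition that $\Delta \geq \delta$, and let $Y$ be one of the maps $W$ and $Y_{12}$. Then $\|Y(\sH)\|_* \leq C \delta K^{-4}/\Delta$ on $\cG$, and
\[ \big| \E_0 G(\sv + Y(\sH)) - \E_0 G(\sv) \big| \leq C \delta / \Delta \]
for every measurable function $G$, bounded by $C$, that for each fixed low part uses at most $CK^3$ measurements of the high part.
\end{proposition}

\begin{proof}
Fix $\xi$ with $\|\xi\|_0 \leq \mu^{2N+2}$. By \eqref{poly} we have $\|\nabla \xi\|_0 \leq C\Lambda$. Let $\nu \in \{0,\mu\}$ and let $g \in \cA$ be a complex element with $\|g\|_\nu \leq 1/K$. Then $\sH_0 + \xi + g$ and its gradient have $\nu$-norm at most $C\Lambda$. Since $(hK\Lambda)^p = \delta K^{-4} \Lambda^{-2}$ is small, Proposition \ref{prop-mod}$(a)$ gives
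\[ \|W(\sH_0 + \xi + g)\|_\nu \leq C \delta K^{-4} / \Lambda . \]
Set $\eta = \delta K^{-4}/\Delta$, so that $\eta \leq K^{-4}$. By Lemma \ref{lemma-match} and the boundedness of $\Delta$, both choices of $Y$ satisfy
\begin{equation}\label{Ybound}
\|Y(\sH_0 + \xi + g)\|_\nu \leq C \eta .
\end{equation}
Taking $\nu = \mu$ and $g = \zeta$, and using \eqref{norms} and \eqref{good}, we obtain the two bounds on $\cG$.

We now expand $Y$ in the high part. By triangularity,
\[ Y(\sH_0 + \xi + \zeta) = Y_{\mathrm{low}}(\xi) + m + P\zeta + Y_2(\zeta) . \]
Here $Y_{\mathrm{low}}(\xi)$ and $m$ are the low and high parts of $Y(\sH_0 + \xi)$, the map $P$ is the derivative of $Y$ at $\sH_0 + \xi$ restricted to the high grades, and $Y_2$ is the remainder. Both $P$ and $Y_2$ are strictly triangular and take values in the high grades. From \eqref{Ybound} with $\nu = 0$ and Cauchy's estimate we get
\[ \|Y_{\mathrm{low}}(\xi)\|_0 + \|m\|_0 \leq C\eta, \qquad \|P\|_{0 \to 0} \leq CK\eta \leq \tfrac14 . \]
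For the remainder we use $\nu = \mu$. If $\|\zeta\|_0 \leq K^{N+1}$, then Cauchy's estimate, \eqref{norms} and \eqref{good} give
\[ \|Y_2(\zeta)\|_0 \leq e^\mu \|Y_2(\zeta)\|_\mu \leq C e^\mu \eta \, \big( K \|\zeta\|_\mu \big)^2 \leq C \eta K^{-N-1} . \]
The map $S = (I+P)^{-1} Y_2$ is strictly triangular and obeys the same bound, and
\[ \sv + Y(\sH) = \big( \xi + Y_{\mathrm{low}}(\xi) \big) + \big( m + (I+P)(\zeta + S(\zeta)) \big) . \]

We remove the perturbations one at a time, first with $\xi$ fixed. By Lemma \ref{lemma-gauss}$(a)$ with $R = K^{N+1}$, dropping $S$ changes the expectation of $G$ by at most $C(\eta + \delta)$. By Lemma \ref{lemma-gauss}$(b)$, dropping $m$ and $P$ changes it by at most $CK\eta \cdot K^3 = C\delta/\Delta$. Now we integrate over $\xi$. The values with $\|\xi\|_0 > \mu^{2N+2}$ contribute at most $C\delta$. Finally, by Lemma \ref{lemma-gauss}$(a)$ with $R = \mu^{2N+2}$, dropping $Y_{\mathrm{low}}$ costs at most $C(\eta \mu^{2N+2} + \delta)$. Each of these errors is at most $C\delta/\Delta$.
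\end{proof}

\subsection{The error in ensemble averages}

We can now compare the numerical statistics with the exact ones.

\begin{theorem}\label{thm-main}
Let $H$ be the random Hamiltonian of Definition \ref{def-random}, with $\varepsilon$ sufficiently small, and let $\Phi_h$ be a symplectic partitioned Runge-Kutta method of order $p$. For every $\kappa > 0$ there is a constant $C_\kappa$ such that for all $0 < h \leq h_0$, all $1 \leq T \leq 1/h$ and every observable $F$ of duration $T$,
\[ \E \, \big| \av{F}^H_h - \av{F}^H \big|^2 \leq C_\kappa \, h^{p-\kappa} \, T^{p+4} . \]
\end{theorem}

\begin{proof}
We may assume that $\kappa < 1$ and use the parameters \eqref{param}. Since $\Lambda$ is bounded by a power of $\log(1/h)$ and $\delta \geq h^p$, it suffices to bound the left hand side by $C \delta \log(e/\delta)$ when $\delta \leq 1$. Indeed, the left hand side is bounded, which takes care of the case $\delta > 1$ and also allows us to assume that $h$ is small in terms of $\kappa$.

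\emph{Reduction to the modified equation.} Let $\beta(\xi) \in [0,1]$ be a Lipschitz function of $\|\xi\|_*$ that equals $1$ for $\|\xi\|_* \leq \varepsilon$ and $0$ for $\|\xi\|_* \geq 2\varepsilon$. On the event $\cG \cap \{\beta > 0\}$ we have $\|\sv\|_* \leq 3\varepsilon$. By Proposition \ref{prop-inv} and Lemma \ref{lemma-algebra}$(b)$, the Hamiltonians $[\sH]$ and $[\tH]$ are tame on this event, and so is $[\sH + Y_{12}]$ if $\Delta \geq \delta$. Products containing the factor $\beta \mathbf{1}_\cG$ are understood to be zero outside this event.

On the event \eqref{small} we have $\beta = 1$ and $|H - [\sH]| \leq C\theta^K$ on $\cK$. If $\cG$ also occurs, then Proposition \ref{prop-mod}$(b)$ shows that $\Phi^H_h$ and $\varphi_h^{[\tH]}$ differ by at most $Ch\theta^K$. Up to time $T$, the numerical trajectories of $H$ thus stay within $C\theta^K e^{LT}$ of the exact trajectories of $[\tH]$. Likewise, the exact trajectories of $H$ stay within this distance of those of $[\sH]$. The corresponding weights $\rho$ differ by $\cO(\delta)$. In view of \eqref{negligible},
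\[ \av{F}^H_h - \av{F}^H = \av{F}^{[\tH]} - \av{F}^{[\sH]} + \cO(\delta) . \]
Since $\bP \leq C \, \bP_0$ and $\bP_0(\cG^c) \leq \delta$, it remains to estimate
\[ V = \E_0 \Big[ \beta \mathbf{1}_\cG \big( \av{F}^{[\tH]} - \av{F}^{[\sH]} \big)^2 \Big] . \]

\emph{Pairs of energy levels.} Given $(w_1,E_1)$ and $(w_2,E_2)$, write $\Psi_i(g) = \Psi^{[g]}(w_i,E_i)$ and
\[ M(g,g') = \E_0 \big[ \beta \mathbf{1}_\cG \, \Psi_1(g) \, \Psi_2(g') \big] . \]
By \eqref{coarea} and symmetry,
\begin{equation}\label{V}
V = \iint \Big( M(\tH,\tH) - 2 M(\tH,\sH) + M(\sH,\sH) \Big) \dd w_1 \dd E_1 \dd w_2 \dd E_2 .
\end{equation}
The integrand is bounded. We claim that it is $\cO(\delta/\Delta)$ when $\Delta = |E_1 - E_2| \geq \delta$.

On $\cG \cap \{\beta > 0\}$ we evaluate the identities \eqref{match} at $\lambda = \theta$. By Lemma \ref{lemma-algebra}$(b)$,
\[ [\sH + Y_{12}] - E_1 = [q] \big( [\tH] - E_1 \big) + e_1, \qquad [\sH + Y_{12}] - E_2 = [q] \big( [\sH] - E_2 \big) + e_2, \]
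where the $e_i$ are $\cO(\theta^K)$ on $\cK$, so that their gradients are $\cO(\theta^K)$ on $Z$. Moreover, $|[q] - 1| \leq C \delta K^{-4}/\Delta$. Lemma \ref{lemma-level}, together with $T \leq K$ and \eqref{negligible}, gives
\[ \Psi_1(\tH) = \Psi_1(\sH + Y_{12}) + \cO(\delta/\Delta), \qquad \Psi_2(\sH) = \Psi_2(\sH + Y_{12}) + \cO(\delta/\Delta) . \]
Up to an error $\cO(\delta/\Delta)$, each of the three expectations in \eqref{V} therefore has the form $M(\sH + Y, \sH + Y)$, with $Y = W$, $Y = Y_{12}$ and $Y = 0$ respectively.

Let $\widehat\Psi_1$ and $\widehat\Psi_2$ be given by Lemma \ref{lemma-algorithm} and set
\[ G(\sv) = \beta(\xi) \, \widehat\Psi_1(\sH_0 + \sv) \, \widehat\Psi_2(\sH_0 + \sv) . \]
On $\cG$, replacing $\sv$ by $\sv + Y$ changes the factor $\beta$ by at most $C\|Y\|_* \leq C\delta/\Delta$. By Lemma \ref{lemma-algorithm}, \eqref{negligible} and \eqref{good}, it follows that
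\[ M(\sH + Y, \sH + Y) = \E_0 G(\sv + Y) + \cO(\delta/\Delta) . \]
By Proposition \ref{prop-inv} this equals $\E_0 G(\sv) + \cO(\delta/\Delta)$ for each of the three choices of $Y$. The main terms cancel in \eqref{V}, which proves the claim. Consequently,
\[ V \leq C \iint_{[E_-,E_+]^2} \min \Big( 1, \frac{\delta}{|E_1 - E_2|} \Big) \dd E_1 \dd E_2 \leq C \delta \log (e/\delta) . \qedhere \]
\end{proof}

\begin{remark}
The expectation in Theorem \ref{thm-main} is taken outside the square, so the theorem concerns individual Hamiltonians. By Chebyshev's inequality, the error for a given observable is at most $h^b$ with probability at least $1 - C_\kappa h^{p - \kappa - 2b} T^{p+4}$. Symplecticity enters through Proposition \ref{prop-mod}, which makes the modified equation a member of the same random family as the original equation.
\end{remark}

\section{Examples}\label{sec-ex}

\subsection{Second order methods}

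For the implicit midpoint rule and the St\"ormer-Verlet method, Theorem \ref{thm-main} bounds the root mean square error by
\[ C_\kappa \, h^{1-\kappa} \, T^3 , \]
in any dimension. It tends to zero on time intervals of length $h^{-a}$ for every $a < \frac13$. To reach a given time $T$ with a fixed accuracy, the classical estimate asks for an exponentially small step size, whereas a step size of order $T^{-3-\kappa}$ suffices here.

\begin{example}
One may take for $H_0$ the H\'enon-Heiles Hamiltonian, with $0 < E_- < E_+ < \frac16$ and $\Sigma$ the bounded component of the energy shell. One may also take any number of atoms in a harmonic trap, interacting through the Lennard-Jones potential. Its energy shells are compact and avoid collisions, so $H_0$ is analytic near them. In neither case do we need to know how the shell is divided into regular and chaotic regions.
\end{example}

\subsection{Time correlation functions}

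Let $\Sigma_1$ be a compact subset of the interior of $\Sigma_0$, let $s = 2N+2$, and fix $a \in (0,1)$. The worst error in a correlation function up to time $h^{-a}$ is
\[ \cE_h(H) = \sup \bigg| \int A\big( (\Phi^H_h)^n(z) \big) B(z) \dd z - \int A\big( \varphi^H_{nh}(z) \big) B(z) \dd z \, \bigg| . \]
The supremum is taken over $0 \leq nh \leq h^{-a}$ and over all $A, B$ in the unit ball of $C^s(\R^{2N})$ with $B$ supported in $\Sigma_1$. In particular, $A$ and $B$ may depend on $H$.

\begin{corollary}\label{cor-corr}
Let $0 < a < p/(p+5)$ and $0 < b < \frac13 \big( p - (p+5)a \big)$. Then $\E \, \cE_h \leq C h^b$. For almost every $H$, the inequality
\[ \cE_h(H) \leq h^b \]
holds for all sufficiently small step sizes of the form $h = 2^{-j}$, and for all $h \in (0,h_0]$ outside a set of finite measure with respect to $\mathrm{d}h/h$.
\end{corollary}

\begin{proof}
Let $T = h^{-a}$, and let $\rho = \rho(z)$ be equal to $1$ on $\Sigma_1$. Multiply $A$ by a fixed cutoff that equals $1$ on $\Sigma$, and expand $A$ and $B$ in Fourier series on a large cube, with basis functions $e_k$. The coefficients are $\cO((1+|k|)^{-s})$. Let $D_{kl}(n)$ be the difference between the numerical and exact averages of
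\[ \frac{e_k(z_n) \, e_l(z_0)}{(1+|k|)(1+|l|)} . \]
Then
\begin{equation}\label{fourier}
\cE_h \leq C \sum_{k,l} (1+|k|)^{1-s} (1+|l|)^{1-s} \max_{nh \leq T} |D_{kl}(n)| ,
\end{equation}
and the weights in this sum are summable. Theorem \ref{thm-main}, applied to real and imaginary parts, gives $\E |D_{kl}(n)|^2 \leq C \delta'$ with $\delta' = h^{p-\kappa} T^{p+4}$. We also have $|D_{kl}(n) - D_{kl}(n')| \leq Ch|n - n'|$.

For $0 < \sigma \leq 1$, choose at most $CT/\sigma$ of the times $nh \leq T$ such that every other one is within $\sigma$ of a chosen one. Then
\[ \E \max_{nh \leq T} |D_{kl}(n)| \leq C \big( \sigma + (T\delta'/\sigma)^{1/2} \big) . \]
Taking $\kappa$ small and $\sigma = (T\delta')^{1/3}$, and summing in \eqref{fourier}, we find $\E \, \cE_h \leq C h^{b'}$ for some $b' > b$. Hence $\sum_j 2^{jb} \cE_{2^{-j}}$, summed over $2^{-j} \leq h_0$, and $\int_0^{h_0} h^{-b} \cE_h \dd h / h$ have finite expectation. They are almost surely finite, which proves the remaining statements.
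\end{proof}

\subsection{Ergodic averages}

For time averages, accuracy on a polynomial time scale carries over to exponentially long simulations. Suppose that $\Sigma$ contains no equilibria of $H_0$, and that $\Sigma_1 \subset \Sigma_0 \subset \Sigma$ are the parts of $\Sigma$ on which $H_0$ lies in three strictly nested closed intervals. Let $A$ be smooth, and let $\overline{A}(E)$ be its microcanonical mean on $\Sigma \cap \{H = E\}$. Let $\chi$ be a smooth function such that, within $\Sigma$, the support of $\chi(H)$ lies in $\Sigma_1$ for all tame $H$. The deviations of the exact and numerical time averages from the microcanonical mean are
\begin{align*}
\sigma(T) &= \bigg\| \chi(H) \bigg( \frac1T \int_0^T A \circ \varphi^H_t \dd t - \overline{A}(H) \bigg) \bigg\|_{L^2(\Sigma_0)}, \\
\sigma_h(n) &= \bigg\| \chi(H) \bigg( \frac1n \sum_{j<n} A \circ (\Phi^H_h)^j - \overline{A}(H) \bigg) \bigg\|_{L^2(\Sigma_0)} .
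\end{align*}

\begin{corollary}\label{cor-erg}
For almost every $H$ and all sufficiently small step sizes covered by Corollary \ref{cor-corr},
\[ \sigma_h(n) \leq \sigma(h^{-a}) + C \big( h^a + h^{b/2} \big) \qquad \text{whenever } h^{-2a} \leq nh \leq e^{c/h} . \]
\end{corollary}

\begin{proof}
Let $B = \chi(H) (A - \overline{A}(H))$ on $\Sigma$ and $B = 0$ elsewhere. This function has a bounded $C^s$ norm. By \eqref{energy}, numerical trajectories through its support stay in $\Sigma_0$, forwards and backwards, on the time scale under consideration. Since $\Phi^H_h$ preserves volume, the functions $B_j = B \circ (\Phi^H_h)^j$ form a stationary sequence in $L^2(\Sigma_0)$. Again by \eqref{energy},
\[ \sigma_h(n) = \bigg\| \frac1n \sum_{j<n} B_j \bigg\| + \cO(h^p) . \]
Let $m = \lfloor h^{-1-a} \rfloor$. We split the sum into blocks of length $m$ and a remainder. By stationarity and the triangle inequality,
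\[ \bigg\| \frac1n \sum_{j<n} B_j \bigg\| \leq \bigg\| \frac1m \sum_{j<m} B_j \bigg\| + C \frac{m}{n} , \]
where $m/n \leq h^a$. The square of the norm on the right is an average of numerical correlations of $B$ with itself, at times not exceeding $h^{-a}$. It therefore differs by at most $C\cE_h \leq Ch^b$ from $\big\| \frac1m \sum_{j<m} B \circ \varphi^H_{jh} \big\|^2$. This last norm equals $\sigma(h^{-a}) + \cO(h)$.
\end{proof}

No ergodicity is assumed in Corollary \ref{cor-erg}. Whenever the exact averages converge at a polynomial rate, it shows that the numerical ones are accurate to a power of $h$ throughout an exponentially long simulation.

\section{Conclusion and outlook}

We asked whether a variational integrator still computes correct statistics after it has lost the individual trajectories. For almost every analytic Hamiltonian it does, on a time scale that is a power of $1/h$. Backward error analysis supplies a modified Hamiltonian, and the independence of the energy levels shows that this Hamiltonian has the same statistics as the original one. As the order of the method increases, the exponent $p/(p+4)$ tends to $1$. This corresponds to the time scale $1/h$ on which numerical trajectories are known to follow the modified equation \cite{hairerlubich}.

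Our results do not settle the conjecture of Tupper \cite{tupper06}, which concerns one specific Hamiltonian, an error of order $h^2$, and exponentially long times. We obtain essentially the order $p/2$, we reach exponentially long times only for time averages, and our constants depend on the dimension. Furthermore, the random perturbation depends on the momenta as well as the positions, so it does not preserve separability. It would be interesting to know whether the same result holds for almost every potential with the kinetic energy fixed, and whether the statistics remain accurate beyond the time $1/h$.

\end{document}
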